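# Random order of parameter switching recovers the attractors of the Hastings–Powell model

Claude

*Autonomous unpublished manuscript*

## Abstract

The Parameter Switching (PS) algorithm alternates a parameter at every few integration steps of size $h$, in order to reproduce an attractor of the averaged system. Existing error estimates require a finite time interval, or stability or hyperbolicity of the motion. We show that convergence of attractors can fail: there is an asymptotically stable attractor from which every periodic scheme stays at a fixed Hausdorff distance as $h\to0$. We then prove that shuffling the order within each period restores convergence, with probability one and without hyperbolicity, and we bound the error from both sides. A suitably chosen order even follows a given trajectory, chaotic or not, for all time with error $O(h)$. The parameter set may be infinite. These results need a controllability condition. We prove that it is generic, and that it holds for the Hastings–Powell (HP) model whenever the parameters avoid one explicit equality. For stable cycles we find the exact leading term of the error.

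**Danca and Chattopadhyay [1] controlled chaos in the HP food chain by switching the mortality of the middle predator. They rely on the statement that the PS algorithm approximates every attractor, whatever the order of the switched values. Over long times, however, the order matters. It acts as a force of size $h$, whereas the remaining errors act as a force of size $h^2$. When the first force can push the state in all directions, it overcomes the second, and a random order makes the trajectory visit the whole attractor. We prove that this is the case in the HP model.**

## 1. INTRODUCTION

The food chain of Hastings and Powell [2] is a standard model of ecological chaos. In nondimensional form it is $\dot x_i=x_ir_i(x)$, $i=1,2,3$, with

$$
r_1=1-x_1-\frac{a_1x_2}{1+b_1x_1},\qquad
r_2=\frac{a_1x_1}{1+b_1x_1}-\frac{a_2x_3}{1+b_2x_2}-p,\qquad
r_3=\frac{a_2x_2}{1+b_2x_2}-d_2. \tag{1}
$$

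All parameters are positive, and the mortality $p=d_1$ is switched. The model belongs to the class

$$
\dot x=f(x)+pAx,\qquad x(0)=x_0, \tag{2}
$$

where $A$ is a constant $n\times n$ matrix.

The main result of [1], Theorem 2 there, states that the PS algorithm approximates every attractor of (2). It is inferred from the closeness of switched and averaged solutions. Two questions are left open in [1]: how the error depends on the weights and the negative Lyapunov exponents, and what happens for infinitely many parameter values.

Danca and Fečkan [3] studied the algorithm with Lyapunov functions. Danca, Kuznetsov and Chen [4] give an error bound of the form $Che^{LT}$ on $[0,T]$. They note that hyperbolic sets persist, and that convergence on $[0,\infty)$ requires dissipativity or stability. Convergence of attractors for a fixed scheme is stated again in [5, Theorem 3]; see [6] for a recent survey. For random switching there are finite-time estimates [7] and results on invariant measures near stable cycles [8]. Bracket conditions for switched Lotka–Volterra chains appear in [9].

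These estimates do not show that one switched trajectory approaches *all* of a non-hyperbolic attractor. The same difficulty arises for ordinary discretizations, where Grüne [10] characterizes convergence of attractors by uniform attraction rates of the discretized systems.

The closest results in spirit are two. Ruelle [11] related chain-transitive attractors to small noise spread in all directions. Colonius and Kliemann [12] (see also [13]) showed that control sets shrink to chain recurrent components under an inner pair condition. We follow their idea of realizing chains by perturbations. Here, however, the perturbation is scalar, may take only two values, has fixed amplitude, and has exactly zero mean in every period.

We also use inflated attractors [14], the controllability Gramian [15], and first-order sigma–delta quantization [16]. Random ordering is known to improve splitting methods on finite intervals [17]. Our contributions are the infinite-time Theorems 4, 6 and 12, the counterexample in Theorem 9, and the verification of the hypothesis in Proposition 8 and Theorem 11.

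## 2. PARAMETER SWITCHING ALGORITHM WITH VARIABLE ORDER

Fix a bounded set $\mathcal P\subset\mathbb R$, finite or not, a target value $p^*$, and an integer $M\ge2$. A *block* is a sequence $(q_1,\dots,q_M)\in\mathcal P^M$ with mean $p^*$. The algorithm makes one step of size $h$ with each $q_i$ and then takes another block. A block lasts $\tau=Mh$. The periodic scheme $[m_1p_1,\dots,m_Np_N]$ of [1] repeats a single block, in which $p_i$ is used for $m_i$ consecutive steps.

The steps may be exact, or made by a Runge–Kutta method of order at least two. Let $X(t)$, $t=0,h,2h,\dots$, be the computed points. The *switched attractor* $A^*$ is their set of limit points as $t\to\infty$. We write $d_H$ for the Hausdorff distance.

Put $F(x)=f(x)+p^*Ax$, and let $\varphi_t$ be the flow of this averaged field.

**Assumption H1.** The function $f$ is smooth on an open set $\Omega\subset\mathbb R^n$, and $V\subset\Omega$ is a *trapping region*: it is compact and $\varphi_t(V)\subset\operatorname{int}V$ for $t>0$.

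**Assumption H2.** Let $x(t)=\varphi_t(x)$ with $x\in V$, and let $\dot\lambda=-DF(x(t))^{\mathsf T}\lambda$. If $\lambda(t)\cdot Ax(t)$ is constant for $t\ge0$, then $\lambda=0$.

Let $U(t)=\int_0^t(p(s)-p^*)\,ds$. It is $O(\tau)$ and vanishes at the end of each block. The *moment* of a block is

$$
\mu=\frac1{\tau^2}\int_0^\tau U(t)\,dt=-\frac1{M^2}\sum_{i=1}^M i\,(q_i-p^*).
$$

Reversing a block changes the sign of $\mu$, and $\mu\neq0$ for a nonconstant monotone block. Fix $\mu_0>0$. Call a block *positive* if $\mu\ge\mu_0$ and *negative* if $\mu\le-\mu_0$.

**Assumption H3.** The blocks are random. For some $\theta>0$, conditionally on the past, the next block is positive with probability at least $\theta$ and negative with probability at least $\theta$.

For a suitable $\mu_0$, H3 holds if the $N\ge2$ subintervals of a scheme with distinct $p_i$ are shuffled independently and uniformly in each period. It also holds for independent blocks $(p^*+a,p^*-a)$, where $a$ has any bounded symmetric law not concentrated at zero.

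Throughout, $h$ is sufficiently small. Constants do not depend on $h$, on the initial point in $V$, or on the sequence of blocks.

### Attractors

A *$\delta$-chain* of length $L\ge1$ is a sequence $y_0,\dots,y_L$ in $V$ with $|y_{i+1}-\varphi_1(y_i)|\le\delta$. Let $K^\delta$ be the set of endpoints of $\delta$-chains starting in $K$, and put

$$
\rho_K(\delta)=\sup_{y\in K^\delta}\operatorname{dist}(y,K).
$$

Following Conley [18] and Ruelle [11], we call a nonempty compact invariant set $K\subset V$ an *attractor* if

- (a) for every $\delta>0$, any point of $K$ is joined to any point of $K$ by a $\delta$-chain;
- (b) $\rho_K(\delta)\to0$ as $\delta\to0$.

Jumping outward from a point of $K$ with largest first coordinate shows that $\rho_K(\delta)\ge\delta$ for small $\delta$, uniformly in $K$. The next lemma is standard, and we prove it for completeness.

**Lemma 1.** *(i) Under H1, for each $x\in V$ there is an attractor whose points are reached from $x$ by $\delta$-chains for every $\delta>0$.*

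*(ii) Let $K$ be an asymptotically stable compact $\omega$-limit set. Every compact subset of its basin lies in a trapping region whose only attractor is $K$.*

*Proof.* (i) Let $R(x)$ be the set of points reached from $x$ by $\delta$-chains for every $\delta$. It is nonempty and compact, and $R(y)\subset R(x)$ for $y\in R(x)$. Zorn's lemma gives a nonempty compact $K\subset R(x)$ with $R(y)=K$ for all $y\in K$. This gives (a). The closures of $K^\delta$ decrease to $K$, which gives (b).

For invariance, take long closed $\delta$-chains $(y_j)$ at $y\in K$. For fixed $t>0$, the points $\varphi_{jt/L}(y_j)$ form an $O(\delta+1/L)$-chain from $y$ to $\varphi_t(y)$. Hence $\varphi_t(K)\subset K$. As $\delta\to0$, the points $y_{L-1}$ accumulate at a $\varphi_1$-preimage of $y$ in $K$. Thus $\varphi_t(K)=K$.

(ii) Take for $V$ a sublevel set of a proper Lyapunov function on the basin [19]. The set $K$ satisfies (a): the orbit defining it has arbitrarily long arcs from near any $y\in K$ to near any $y'\in K$, and an arc of duration $L+t$, $0\le t<1$, can be sampled at intervals $1+t/L$. By (i), $V$ contains an attractor $K'$. Any such $K'$ lies in $K$, since $K$ attracts $V$ uniformly. Then (a) for $K$ and (b) for $K'$ give $K=K'$. ∎

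### The order as a control

Define

$$
B(x)=DF(x)Ax-AF(x),\qquad G_x(t,s)=D\varphi_{t-s}(\varphi_s x)\,B(\varphi_s x).
$$

**Lemma 2.** *Assume H1 and fix $S>0$. Let $X(0)=x\in V$, and let $\mu^{(j)}$ be the moment of the block starting at time $j\tau$. For grid times $t\le S$ and $k=\lfloor t/\tau\rfloor$,*

$$
X(t)=\varphi_t(x)+U(t)A\varphi_t(x)+\tau^2\sum_{j<k}\mu^{(j)}G_x(t,j\tau)+O(\tau^2). \tag{3}
$$

*Moreover, $X(t)\in V$ for all grid times $t\ge1$.*

*Proof.* For an exact switched solution $x(t)$, the variable $z=e^{-U(t)A}x$ satisfies

$$
\dot z=e^{-UA}F(e^{UA}z)=F(z)+U(t)B(z)+O(\tau^2).
$$

Since $z=x$ at block ends, a block of moment $\mu$ maps $y$ to $\varphi_\tau(y)+\tau^2\mu B(y)+O(\tau^3)$. The numerical error of its $M$ steps is also $O(\tau^3)$. Gronwall's inequality gives $X(j\tau)=\varphi_{j\tau}(x)+O(\tau)$.

Now write $X(k\tau)-\varphi_{k\tau}(x)$ as

$$
\sum_{j<k}\Big[\varphi_{(k-j-1)\tau}\big(X((j+1)\tau)\big)-\varphi_{(k-j-1)\tau}\big(\varphi_\tau X(j\tau)\big)\Big].
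$$

The $j$th term is $\tau^2\mu^{(j)}G_x(k\tau,j\tau)+O(\tau^3)$. This proves (3) at block ends. Inside a block, use $x=e^{UA}z$.

Finally, $\bigcup_{1\le t\le3}\varphi_t(V)$ is a compact subset of $\operatorname{int}V$. Hence $X(t)\in V$ for $1\le t\le3$, and we restart from a block end in this interval. ∎

A *strategy* prescribes whether the next block is to be positive or negative, as a Borel function of the starting point and the preceding blocks. Statements about a strategy hold for every sequence of blocks that obeys it.

**Lemma 3.** *Assume H1 and H2. There are an integer $T\ge1$ and constants $c_0,C_1>0$ with the following property. If $x\in V$, $t=k\tau\in[T,5T]$ and $|y-\varphi_t(x)|\le c_0\tau$, then some strategy starting at $x$ gives*

$$
|X(t)-y|\le C_1\tau^2,\qquad
\max_{j\le k}|X(j\tau)-\varphi_{j\tau}(x)|\le C_1\big(|y-\varphi_t(x)|+\tau^2\big).
$$

*Proof.* For an adjoint solution as in H2, $\frac{d}{dt}(\lambda\cdot Ax)=-\lambda\cdot B(x)$. So for each $x\in V$ and unit vector $\lambda(0)$, the integral $\int_0^T(\lambda\cdot B)^2ds$ is positive for large $T$. By compactness, one $T$ serves for all such pairs.

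The functions $D\varphi_{t-s}(\varphi_sx)^{\mathsf T}\xi$ of $s$ are adjoint solutions. Therefore the matrix

$$
W=\int_0^tG_x(t,s)G_x(t,s)^{\mathsf T}ds
$$

has a uniformly bounded inverse for $x\in V$ and $t\in[T,5T]$. Put

$$
u(s)=\tau^{-1}G_x(t,s)^{\mathsf T}W^{-1}\big(y-\varphi_t(x)\big).
$$

For small $c_0$ we have $|u|\le\mu_0$, and $u'$ is uniformly bounded.

Let $e_j=\sum_{i<j}\big(\mu^{(i)}-u(i\tau)\big)$. Prescribe a positive block when $e_j\le0$ and a negative block otherwise. The increment of $e_j$ is bounded, and is nonnegative in the first case and nonpositive in the second. Hence $e_j=O(1)$.

Summation by parts now shows that replacing $\mu^{(i)}$ by $u(i\tau)$ in (3) costs $O(\tau^2)$. Replacing the Riemann sum by an integral costs the same. Thus

$$
X(j\tau)=\varphi_{j\tau}(x)+\tau\int_0^{j\tau}G_x(j\tau,s)u(s)\,ds+O(\tau^2).
$$

This gives the second estimate. For $j=k$ the right side is $y+O(\tau^2)$. ∎

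The first consequence removes the factor $e^{LT}$ from the bound in [4].

**Theorem 4.** *Assume H1 and H2, and fix a block with $\mu\ne0$. For each $x_0\in V$, one can choose in each period either this block or its reverse so that*

$$
\sup_{t\ge0}|X(t)-\varphi_t(x_0)|\le Ch,\qquad
\sup_{k\ge0}|X(k\tau)-\varphi_{k\tau}(x_0)|\le Ch^2 .
$$

*In particular $d_H(A^*,\omega(x_0))\le Ch$, whether or not $\omega(x_0)$ is stable.*

*Proof.* Take $\mu_0=|\mu|$ and $t=\tau\lceil T/\tau\rceil$. Suppose that $X(it)$ is within $C_1\tau^2$ of $\varphi_{it}(x_0)$, as it is for $i=0$. Then $y=\varphi_{(i+1)t}(x_0)$ is within $O(\tau^2)$ of $\varphi_t(X(it))$. Lemma 3 restores the bound $C_1\tau^2$ at time $(i+1)t$, with error $O(\tau^2)$ at the intermediate block ends. Inside a block the error is $O(\tau)$. ∎

This order depends on the trajectory. To treat a random order, we show that strategies can follow chains. Put $\mathcal N(y)=\{x\in V:|x-y|\le C_1\tau^2\}$.

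**Lemma 5.** *Assume H1 and H2. There are $c_1,L_0>0$ such that, for every $c_1\tau$-chain $y_0,\dots,y_L$ with $L\ge L_0$, a strategy of $\lceil L/\tau\rceil$ blocks takes every point of $\mathcal N(y_0)$ into $\mathcal N(y_L)$.*

*Proof.* Rounding a time to a multiple of $\tau$ may move a point by more than $c_0\tau$. We therefore spread the rounding along the chain.

Let $m=\lfloor L/(2T)\rfloor$, and choose integers $0=n_0<\dots<n_m=L$ with gaps in $[2T,4T]$. Put

$$
r=\tau\lceil L/\tau\rceil-L,\quad s_i=n_i+\frac{ir}m,\quad t_i=\tau\lceil s_i/\tau\rceil,\quad z_i=\varphi_{t_i-s_i}(y_{n_i}).
$$

Then $z_0=y_0$, $z_m=y_L$ and $t_{i+1}-t_i\in[T,5T]$. Also

$$
\varphi_{t_{i+1}-t_i}(z_i)=\varphi_{t_{i+1}-s_{i+1}}\,\varphi_{r/m}\,\varphi_{n_{i+1}-n_i}(y_{n_i})=z_{i+1}+O(c_1\tau+\tau/m).
$$

Choose $c_1$ and $L_0$ so that this error is at most $c_0\tau/2$. If $X(t_i)\in\mathcal N(z_i)$, then $\varphi_{t_{i+1}-t_i}(X(t_i))$ is within $c_0\tau/2+O(\tau^2)\le c_0\tau$ of $z_{i+1}$. Lemma 3 brings $X(t_{i+1})$ into $\mathcal N(z_{i+1})$. ∎

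We can now prove the main result.

**Theorem 6.** *Assume H1–H3. There are $c,C,h_0>0$ such that, for every $h<h_0$ and every $x_0\in V$, with probability one there is an attractor $K\subset V$ satisfying*

$$
\sup_{y\in K^{ch}}\operatorname{dist}(y,A^*)\le Ch^2,\qquad A^*\subset\overline{K^{Ch}}. \tag{4}
$$

*In particular, every point of $K$ is within $Ch^2$ of $A^*$, and*

$$
\tfrac12\,\rho_K(ch)\le d_H(A^*,K)\le\rho_K(Ch). \tag{5}
$$

*Proof.* Suppose that a $c_1\tau$-chain of length $L\ge L_0$ joins $y$ to $y'$. Whenever $X(k\tau)\in\mathcal N(y)$, the next blocks obey the strategy of Lemma 5 with conditional probability at least $\theta^{\lceil L/\tau\rceil}$. By Lévy's zero–one law, almost surely,

$$
X(k\tau)\in\mathcal N(y)\text{ infinitely often}\ \Longrightarrow\ X(k\tau)\in\mathcal N(y')\text{ infinitely often}. \tag{6}
$$

Cover $V$ by finitely many sets $\mathcal N(y^i)$. Let $K_i$ be an attractor given by Lemma 1(i) for $y^i$. Choose a countable dense subset $Y_i$ of $K_i^{c_1\tau}$ containing a point of $K_i$. Each point of $Y_i$ is reached from $y^i$ by a $c_1\tau$-chain through $K_i$. Inserting loops in $K_i$ makes its length at least $L_0$.

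Some $\mathcal N(y^i)$ is visited infinitely often; let $K=K_i$. By (6), almost surely every $\mathcal N(y')$ with $y'\in Y_i$ is visited infinitely often. This proves the first part of (4), with $c=c_1M$.

In particular, $X(k\tau)$ is within $C_1\tau^2$ of $K$ for some $k\tau\ge1$. Take any grid time $t>k\tau+3$. Sample $X$ at the grid times nearest to $t,t-1,t-2,\dots$, stopping in $[k\tau+1,k\tau+3]$. By Lemma 2 these samples, read forward, form an $O(h)$-chain whose first point is within $O(h)$ of $K$. Since $K=\varphi_1(K)$, we can put a point of $K$ in front of it. Thus $X(t)\in K^{Ch}$, which proves the second part of (4).

Finally, (4) gives

$$
\rho_K(ch)-Ch^2\le d_H(A^*,K)\le\max\{\rho_K(Ch),Ch^2\}.
$$

Since $\rho_K(\delta)\ge\delta$, this implies (5). ∎

**Corollary 7.** *Assume H1–H3.*

*(i) If $V$ contains finitely many attractors, then almost surely $A^*$ is within Hausdorff distance $\varepsilon(h)$ of one of them, where $\varepsilon(h)\to0$ is deterministic.*

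*(ii) If $K$ and $V$ are as in Lemma 1(ii), then $d_H(A^*,K)\le\varepsilon(h)$ almost surely, for every $x_0\in V$.*

*(iii) If in addition $\operatorname{dist}(\varphi_tx,K)\le C_0e^{-\gamma t}\operatorname{dist}(x,K)$ near $K$, with $\gamma>0$, then $c'h\le d_H(A^*,K)\le C'h$ almost surely.*

*Proof.* Parts (i) and (ii) follow from (5) and (b). For (iii), choose an integer $l$ with $C_0e^{-\gamma l}\le1/2$. Along a $\delta$-chain from $K$, induction gives $\operatorname{dist}(y_{i+l},K)\le\frac12\operatorname{dist}(y_i,K)+O(\delta)$. Hence $\rho_K(\delta)=O(\delta)$. ∎

### The controllability assumption

Failure of H2 passes to limit points. Indeed, suppose that $\lambda\neq0$ violates H2 at $x$ and that $\varphi_{t_j}(x)\to x'$. Along a subsequence,

$$
\lambda(t_j+\cdot)/|\lambda(t_j)|\ \longrightarrow\ \lambda_\infty\neq0, \tag{7}
$$

and $\lambda_\infty$ violates H2 at $x'$. If $|\lambda(t_j)|\to\infty$, the constant $\lambda_\infty\cdot Ax$ is zero.

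**Proposition 8.** *Fix $A\ne0$ and $p^*$. For a residual set of $f$ in the Whitney $C^\infty$ topology, H2 holds in every trapping region.*

*Proof.* Put $v_0=Ax$ and $v_{k+1}=Dv_k\,F-DF\,v_k$. Then $\frac d{dt}(\lambda\cdot v_k)=\lambda\cdot v_{k+1}$. It suffices that every forward orbit contain a point where $v_1,v_2,\dots$ span $\mathbb R^n$.

By Thom's transversality theorem [20], the jet of a generic $F$ avoids any given finite union of submanifolds of codimension greater than $n$. We apply this three times.

1) Suppose $F\neq0$ and $Ax\ne0$. We have $v_k=-D^kF(F,\dots,F,Ax)$ plus terms involving lower derivatives. So $(v_1,\dots,v_{2n})$ is a submersion on this part of the jet space. The $n\times2n$ matrices of rank less than $n$ have codimension $n+1$. Generically, the vectors span at all such points.

2) Let $\ell$ be a nonzero row of $A$. Where $F\ne0$, the function $\ell x$ and its first $n$ derivatives along $F$ form a submersion, by the same triangular structure. Generically they have no common zero there. Hence no nonconstant forward orbit stays in $\ker A$.

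3) Where $F=0$, we have $v_k=(-DF)^kAx$. The determinant of $v_1,\dots,v_n$ is a nonzero polynomial in $(x,DF)$. Its vanishing together with $F=0$ has codimension at least $n+1$. Generically, the vectors span at every equilibrium. ∎

### Periodic scheme

Corollary 7 is false when the order is fixed.

**Theorem 9.** *There is a planar system (2) satisfying H1 and H2, whose only attractor in $V$ is an asymptotically stable $\omega$-limit set $K$, with the following property. For every periodically repeated nonconstant block, all sufficiently small $h$, and every $x_0\in V$,*

$$
d_H(A^*,K)\ge\sqrt2-O(h).
$$

*This holds both for exact steps and for the standard fourth-order Runge–Kutta method.*

*Proof.* We use the classical attracting figure eight:

$$
\dot u=v,\qquad \dot v=u-u^3-vE+p,\qquad E=\frac{v^2}2-\frac{u^2}2+\frac{u^4}4,\qquad p^*=0.
$$

In the variables $x=(u,e^v)$ this has the form (2), with $A=\operatorname{diag}(0,1)$. We work in $z=(u,v)$, where $Ax$ becomes $b=(0,1)$.

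*Step 1: the averaged system.* Here $\dot E=-v^2E$. So $V=\{|E|\le1/8\}$ is a trapping region, and by LaSalle's principle $K=\{E=0\}$ attracts it. The set $K$ consists of the saddle at the origin and two homoclinic loops through $(\pm\sqrt2,0)$. An orbit with $E>0$ follows the two loops alternately, so its $\omega$-limit set is $K$.

Every orbit in $V$ accumulates at the origin, so by (7) it suffices to check H2 there. The adjoint equations are $\dot\lambda_1=-\lambda_2$, $\dot\lambda_2=-\lambda_1$. If $\lambda_2$ is constant, then $\lambda=0$.

*Step 2: second-order averaging.* Let $U_1$ be the periodic primitive of $p(t)$ with mean zero, and $U_2$ that of $U_1$. Then $U_1=O(\tau)$ and $U_2=O(\tau^2)$. The mean of $U_1^2$ is $\sigma^2\tau^2$, where $\sigma>0$ depends only on the block.

Substitute $z=z_1+U_1b$ and then $z_1=z_2+U_2F_v(z_2)$, where the subscript $v$ denotes a partial derivative. This gives

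$$
\dot z_2=F+\tfrac12U_1^2F_{vv}+U_2\,(DF\,F_v-DF_v\,F)+O(\tau^3).
$$

The oscillating terms of order $\tau^2$ have mean zero, so they contribute $O(\tau^4)$ over one period. Hence, after a change of variables $\mathrm{id}+O(\tau)$, the period map is $\psi_\tau+O(\tau^4)$ in $C^1$ on compact sets, where $\psi$ is the flow of $F+\frac12\sigma^2\tau^2F_{vv}$. The Runge–Kutta error is absorbed in the remainder.

Since $F_{vv}=(0,-3v)$, along $\psi$ we have

$$
\frac d{dt}(E+\epsilon)=-v^2(E+\epsilon),\qquad \epsilon=\tfrac32\sigma^2\tau^2. \tag{8}
$$

As $DF(0)$ is invertible, the period map has a fixed point of size $O(\tau^3)$. Translate it to the origin and call the resulting map $\Phi$. Then $|\Phi(z)-\psi_\tau(z)|\le C\tau^4|z|$. With $k=\lceil1/\tau\rceil$, it follows that

$$
E(\Phi^jz)=E(\psi_{j\tau}z)+O(\tau^3|z|^2),\qquad 0\le j\le k. \tag{9}
$$

*Step 3: each orbit misses one loop.* By Lemma 2, the orbits under consideration stay in $\{|E|\le3/16\}$. For $z$ in this set, $\int_0^1v^2dt\ge c|z|^2$ along $\psi_t(z)$, uniformly for small $\tau$. Near the origin this follows by linearization. Elsewhere it follows by compactness, since $v\equiv0$ only at equilibria and the set contains no other equilibrium.

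Thus (8) and (9) give

$$
E(\Phi^kz)\le E(z)-c'\tau^2|z|^2\quad\text{if }E(z)\ge-\epsilon/2,
$$

and $E(\Phi^kz)\le-\epsilon/4$ if $E(z)\le-\epsilon/2$.

If the sequence $\Phi^{mk}z$ never enters $\{E\le-\epsilon/4\}$, then $\sum_m|\Phi^{mk}z|^2<\infty$ and the orbit tends to the origin. If it enters that set, it stays there, and (8) and (9) give $E<0$ at all later iterates of $\Phi$. On $\{E<0\}$ we have $|v|<|u|$, so $|\Phi(z)-z|\le C\tau|u|$ and $u$ cannot change sign.

In both cases $A^*$ lies in $\{u\ge-Ch\}$ or in $\{u\le Ch\}$. Since $K$ contains $(\pm\sqrt2,0)$, the result follows. ∎

Thus Theorem 2 of [1], read as Hausdorff convergence for a fixed scheme, does not hold in general. Shuffling the same scheme gives convergence in this example, by Corollary 7.

**Remark 10.** (i) H2 cannot be dropped from Theorem 6. In cylindrical coordinates with $z=\ln x_3$, take

$$
\dot r=r(1-r^2),\qquad\dot\vartheta=1-\cos\vartheta-z^2,\qquad\dot z=-z+p,\qquad p^*=0.
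$$

The circle $r=1$, $z=0$ is an attractor. An exact switched solution starting on it at $\vartheta=-\pi$ has $z=O(h)$ and $-\pi\le\vartheta\le0$ forever, whatever the blocks.

(ii) It matters that each block has mean exactly $p^*$. If values from a finite set are drawn independently at each step, arbitrarily long runs of each $p_i$ occur. For a trajectory confined to a compact set, $A^*$ then contains a whole forward orbit of the step map with $p=p_i$, however small $h$ is.

## 3. FINDING THE ATTRACTORS OF THE HP SYSTEM

For (1), $\Omega$ is the open positive octant and $A=\operatorname{diag}(0,-1,0)$. Proposition 8 says nothing about a particular model, so we verify H2 directly.

**Theorem 11.** *Suppose that*

$$
(1+b_1)^2(a_2-b_2d_2)\ne4a_1b_1d_2. \tag{10}
$$

*Then, for every $p^*$, the HP system satisfies H2 in every trapping region $V\subset\Omega$. Hence Theorems 4 and 6 and Corollary 7 apply to it.*

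Since $(1+b_1)^2\ge4b_1$, condition (10) holds for all $b_1$ when $a_2>(a_1+b_2)d_2$. This includes the usual values $a_1=5$, $a_2=0.1$, $b_2=2$, $d_2=0.01$.

*Proof.* Write $s=1+b_1x_1$, $w=1+b_2x_2$ and $P(x_1)=(1-x_1)(1+b_1x_1)$. In the variables $\nu_i=x_i\lambda_i$, the adjoint equations are

$$
\begin{aligned}
\dot\nu_1&=\Big(x_1-\frac{a_1b_1x_1x_2}{s^2}\Big)\nu_1-\frac{a_1x_1}{s^2}\nu_2,\\
\dot\nu_2&=\frac{a_1x_2}{s}\nu_1-\frac{a_2b_2x_2x_3}{w^2}\nu_2-\frac{a_2x_2}{w^2}\nu_3,\\
\dot\nu_3&=\frac{a_2x_3}{w}\nu_2 .
\end{aligned}
$$

We have $\lambda\cdot Ax=-\nu_2$. Suppose that $\nu\ne0$ and that $\nu_2$ is constant along an orbit in $V$.

*Step 1: reduction to a conic.* If $\nu_2\neq0$, the third equation gives $|\nu_3|\to\infty$. By (7) we may pass to a limiting orbit on which $\nu_2=0$. So assume $\nu_2=0$.

Then $\nu_3$ is constant, and the second equation gives $\nu_1=a_2s\nu_3/(a_1w^2)$. Thus $\nu_3\ne0$, and we take $\nu_3=1$. Substituting in the first equation and using $\dot x_1=x_1r_1$, we obtain

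$$
\dot w=\frac{w\,x_1P'(x_1)}{2s}. \tag{11}
$$

The quantity $\lambda\cdot F$ is constant for every adjoint solution. Here

$$
\lambda\cdot F=\nu_1r_1+r_3=\frac{a_2}{a_1w^2}\big(P(x_1)+a_1b_2x_2^2\big)-d_2 .
$$

Hence, for some constant $\kappa$,

$$
P(x_1)=\kappa w^2-\frac{a_1}{b_2}(w-1)^2. \tag{12}
$$

*Step 2: the case of constant $w$.* By (11), $x_1=(b_1-1)/(2b_1)$. Then $r_1=0$ gives $x_2=(1+b_1)^2/(4a_1b_1)$. Next, $r_2=0$ shows that $x_3$ is constant. So $r_3=0$, that is, $(a_2-b_2d_2)x_2=d_2$. This contradicts (10).

*Step 3: the case of nonconstant $w$.* On an interval where $\dot w\ne0$, write $x_1=\eta(w)$ and $x_3=\zeta(w)$. The function $\eta$ is a root of the quadratic equation (12). The identity $r_2=\dot w/(w-1)$ and (11) express $\zeta$ as a rational function of $w$ and $\eta$. The equation $\dot x_3=x_3r_3$ becomes

$$
\frac{\zeta'(w)}{\zeta(w)}=\Big(\frac{a_2(w-1)}{b_2w}-d_2\Big)\frac{2(1+b_1\eta)}{w\,\eta\,P'(\eta)}. \tag{13}
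$$

At $w=0$, equation (12) reads $P(\eta)=-a_1/b_2$. Since $P$ is a concave quadratic with $P(0)=1$, this has two simple real roots. At both roots, $\eta$, $P'(\eta)$ and $1+b_1\eta$ are nonzero.

Continue $\eta$ analytically to $w=0$, along a path in the complex plane that avoids the branch points. Then $\zeta$ continues as a meromorphic function, not identically zero, and (13) persists. The right side of (13) has a double pole at $w=0$. But the logarithmic derivative of a meromorphic function has only simple poles. This contradiction completes the proof. ∎

The same proof applies when $d_2$ is switched instead of $d_1$. In that case $\nu_3$ is constant, which gives $\nu_2=0$ at once.

### Stable cycles

For cycles the error can be determined to leading order. Let $\Gamma$ be a cycle whose nontrivial Lyapunov exponents are all less than $-\gamma<0$. For $y\in\Gamma$ and a unit vector $\xi\perp F(y)$, Floquet theory gives

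$$
|\xi^{\mathsf T}D\varphi_t(\varphi_{-t}y)|\le Ce^{-\gamma t},\qquad t\ge0. \tag{14}
$$

So the following maximum over such pairs is finite:

$$
\chi(\Gamma)=\max_{y,\xi}\Big\{|\xi\cdot Ay|+\frac12\int_0^\infty\big|\xi\cdot D\varphi_t(\varphi_{-t}y)B(\varphi_{-t}y)\big|\,dt\Big\}.
$$

**Theorem 12.** *Assume H1 and H2, and let $\Gamma$ be the only attractor in $V$. In each period choose $[m_1p_1,m_2p_2]$ or $[m_2p_2,m_1p_1]$ by a fair coin, where $p_1<p_2$ and the weighted mean is $p^*$. Then, for every $x_0\in V$, almost surely*

$$
d_H(A^*,\Gamma)=\chi(\Gamma)\,\frac{m_1m_2}{m_1+m_2}\,(p_2-p_1)\,h+o(h),
$$

*with a deterministic bound on the remainder.*

*Proof.* Put $\Delta=m_1m_2(p_2-p_1)/(m_1+m_2)$. On each block the graph of $U$ is a triangle of height $\pm\Delta h$, so $\tau^2\mu=\pm\Delta h\tau/2$. By (4), $\Gamma$ is within $O(h^2)$ of $A^*$. It remains to find the largest distance from a point of $A^*$ to $\Gamma$. Fix a large $S$.

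*Upper bound.* By Corollary 7(iii), whose proof uses only attraction near $\Gamma$, all late points are within $Ch$ of $\Gamma$. Write such a point as $X(t)=y+d\xi$, where $y$ is the nearest point of $\Gamma$ and $\xi\perp F(y)$ is a unit vector.

Go back to a block end $t-S'$ with $S'\in[S,S+\tau)$. There $X=y'+e$, with $y'\in\Gamma$ and $|e|\le Ch$. By (3), the point $\varphi_{S'}(y')\in\Gamma$ is within $O_S(h)$ of $y$. Hence $\xi\cdot(\varphi_{S'}y'-y)=O_S(h^2)$.

Take the scalar product of (3) with $\xi$. By (14), $e$ contributes at most $Che^{-\gamma S}+O_S(h^2)$. The term with $U$ and the sum together contribute at most $\Delta\chi h+O_S(h^2)$. Thus

$$
d\le(\Delta\chi+Ce^{-\gamma S})h+O_S(h^2).
$$

*Lower bound.* Let $(y,\xi)$ attain the maximum defining $\chi$. For one of the two blocks, $U\,\xi\cdot Ay=\Delta h|\xi\cdot Ay|$ after $m\in\{m_1,m_2\}$ steps. Put $k=\lceil S/\tau\rceil$, $t=k\tau+mh$ and $y'=\varphi_{-t}(y)$.

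Consider the word of $k$ blocks whose moments have the signs of $\xi\cdot G_{y'}(t,j\tau)$, followed by that block. By the proof of Theorem 6, $\mathcal N(y')$ is almost surely visited at infinitely many block ends. As in (6), infinitely many of these visits are followed by this word. Each such visit gives, by (3), a point $X=y+O_S(h)$ with

$$
\operatorname{dist}(X,\Gamma)\ge\xi\cdot(X-y)-O_S(h^2)\ge(\Delta\chi-Ce^{-\gamma S})h-O_S(h^2).
$$

Divide both bounds by $h$, let $h\to0$, and then let $S\to\infty$. ∎

### *Parrondo's game for the HP system*

Assume (10), and shuffle a scheme with distinct values $p_1,\dots,p_N$ and mean $p^*$. None of our hypotheses concerns the dynamics at the individual $p_i$. The two Parrondo-type rules of [1] therefore take the following form.

1) *Chaos + chaos = order.* Suppose that the only attractor in $V$ at $p^*$ is a hyperbolic stable cycle. From every point of $V$, the populations almost surely end in a tube of radius $O(h)$ around it. This includes initial points on unstable cycles and chaotic saddles, which the basin assumption in [1] excludes.

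2) *Order + order = chaos.* Suppose that the only attractor $K$ in $V$ at $p^*$ is chaotic. Almost surely the trajectory returns infinitely often to within $O(h^2)$ of every point of $K$, and $d_H(A^*,K)\le\rho_K(Ch)\to0$. So it cannot be captured by a small cycle created by the switching.

## 4. DISCUSSION

Under H1 and H2, the three ways of ordering the same parameter values compare as follows.

| Order | Behavior as $t\to\infty$ | Result |
|---|---|---|
| Fixed | May miss a fixed part of the attractor for all small $h$ | Theorem 9 |
| Shuffled | Almost surely recovers a whole attractor, with error (5) | Theorem 6 |
| Chosen | Follows any given trajectory in $V$ with error $O(h)$ | Theorem 4 |

For shuffled schemes, these results answer both questions raised in [1]. Theorem 6 allows infinitely many parameter values. Theorem 12 gives the exact dependence of the error on the two weights, and the negative Lyapunov exponents enter through (14) and $\chi(\Gamma)$.

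The results have limits. For the HP model they concern attractors on which all three species coexist. We do not prove that the particular values of $p$ simulated in [1] are chaotic or periodic. If $V$ contains infinitely many attractors, (4) and (5) still hold, but $K$ may depend on $h$, and we do not claim convergence to a prescribed one. Finally, the waiting times given by the proof of Theorem 6 are at least exponential in $1/h$. Realistic bounds on the time needed to cover a chaotic attractor remain to be found.
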